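\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{geometry}
\usepackage[hidelinks]{hyperref}
\theoremstyle{definition}
\newtheorem{The}{Theorem}[section]
\newtheorem{Lem}[The]{Lemma}
\newtheorem{Cor}[The]{Corollary}
\newtheorem{Pro}[The]{Proposition}
\newtheorem{Prob}[The]{Problem}
\newtheorem{Cla}{Claim}
\numberwithin{equation}{section}

\begin{document}
\title{A chain theorem and a recognition algorithm for PM-compact graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A graph with a perfect matching is PM-compact if any two of its perfect matchings differ on a single cycle. Zhang, Li and Lu proved that every planar PM-compact brick can be reduced to an odd wheel by contracting triangles, through PM-compact bricks.

We give a chain theorem with no planarity hypothesis: every PM-compact brick can be reduced, through PM-compact bricks, to an odd wheel, the Murty graph or one cubic graph on ten vertices, by contracting induced odd cycles and fans. Neither operation and none of the terminal graphs can be omitted. We also prove that a PM-compact graph with $m$ edges has at most $(m+1)^c$ perfect matchings, where $c$ is an absolute constant. It follows that PM-compact graphs can be recognized in polynomial time, which answers a question of de Carvalho, Kothari, Wang and Lin.

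\medskip
\noindent{\bf Keywords:} Matching covered graph; PM-compact brick; Chain theorem; Perfect matching polytope
\end{abstract}

\section{Introduction}
Graphs are finite and loopless. Multiple edges are permitted, and two parallel edges form a cycle of length two. The \emph{underlying graph} keeps one edge from each parallel class. Undefined terms are as in \cite{LP}.

A graph is \emph{matchable} if it has a perfect matching; this includes the empty graph. We write $\Phi(G)$ for the number of perfect matchings of $G$. A connected graph with an edge is \emph{matching covered} if all its edges lie in perfect matchings. For $X\subset V(G)$, put $\overline X=V(G)\setminus X$, let $\partial(X)$ be the set of edges between $X$ and $\overline X$, and let $G/X$ be obtained by shrinking $X$ to one vertex and discarding loops. The cut $\partial(X)$ is \emph{nontrivial} if $|X|,|\overline X|\geq2$, and \emph{tight} if every perfect matching has exactly one edge in it. A \emph{brick} is a nonbipartite matching covered graph with no nontrivial tight cut. Equivalently \cite{ELP}, it is 3-connected and \emph{bicritical}, that is, the deletion of any two vertices leaves a matchable graph.

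A subgraph $H$ of $G$ is \emph{conformal} if $G-V(H)$ is matchable. A matchable graph is \emph{PM-compact} if it has no two vertex-disjoint even cycles whose union is conformal. This holds exactly when the symmetric difference $M\oplus M'$ of any two distinct perfect matchings is one cycle. By \cite{BR,Chvatal}, it also means that the perfect matching polytope has diameter at most one.

A matching covered graph is \emph{extremal} if its perfect matchings have linearly independent incidence vectors. Extremal graphs are PM-compact (see \cite[Proposition 1.5]{ZLL}). For odd $k\geq3$, the \emph{odd wheel} $W_k$ consists of a $k$-cycle, the \emph{rim}, and a \emph{hub} joined to every rim vertex by a \emph{spoke}.

De Carvalho, Lucchesi and Murty \cite{CLM} showed that extremal bricks are built by splicing odd wheels. They conjectured that, apart from the Petersen graph, all of them reduce to odd wheels by triangle contractions. Feng and Lu found nonplanar counterexamples (see \cite{ZLL}), and Zhou et al.\ \cite{Zhou} proved the planar case. Zhang, Li and Lu extended that case as follows.

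\begin{The}[\cite{ZLL}]\label{planar}
Every planar PM-compact brick is the first term of a sequence of planar PM-compact bricks in which each later term arises from its predecessor by contracting a triangle, and whose last term has an odd wheel as its underlying graph.
\end{The}

Without planarity, PM-compactness has been understood only in special classes: bipartite and near-bipartite graphs \cite{Wang13}, claw-free cubic graphs \cite{Wang14}, and Birkhoff--von Neumann graphs \cite{CKWL}. The general question is the following.

\begin{Prob}[\cite{CKWL}]\label{prob}
Characterize the PM-compact graphs. Does their recognition problem belong to $\mathcal{NP}$? Does it belong to $\mathcal P$?
\end{Prob}

Call a vertex set $X$ of a brick $G$ \emph{reducible} if $G/X$ is a brick and the underlying graph of $G/\overline X$ is an odd wheel. Up to multiple edges, $X$ then induces an odd cycle (a wheel without its hub) or a \emph{fan} (an odd wheel without one rim vertex). The triangles of Theorem \ref{planar} are the reducible sets of size three.

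Two small graphs appear in our chain theorem. The \emph{Murty graph} has vertices $a_1,a_2,b_1,b_2,b_3,t_1,t_2,t_3$. Its edges are $a_1a_2$, all edges $a_ib_j$ and $b_jt_j$, and those of the triangle $t_1t_2t_3$. The cubic graph $B_{10}$ is obtained from $K_{3,3}$ by replacing two adjacent vertices with triangles.

\begin{The}\label{chain}
For every PM-compact brick $G$ there is a sequence $G=G_0,G_1,\dots,G_r$ of PM-compact bricks such that $G_{i+1}=G_i/X_i$ for a reducible set $X_i$ of $G_i$ $(0\leq i<r)$, and the underlying graph of $G_r$ is an odd wheel, the Murty graph or $B_{10}$.
\end{The}

Section 4 shows that the passage from triangles to cycles and fans is forced. The terminal graphs have no reducible sets. There are infinitely many triangle-free PM-compact bricks that become planar when one vertex is deleted. Fans of every odd order at least five are needed, even for extremal bricks. Whenever $G_i$ is planar, Theorem \ref{planar} lets us finish the sequence with triangles; we do not reprove that refinement.

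Our second theorem answers both complexity questions of Problem \ref{prob}, for arbitrary graphs.

\begin{The}\label{count}
Let $c=10^{14}$. Every PM-compact graph $G$ satisfies $\Phi(G)\leq(|E(G)|+1)^c$. Moreover, there is a polynomial-time algorithm that decides whether a matchable graph is PM-compact and, if it is not, finds two vertex-disjoint even cycles whose union is conformal.
\end{The}

By contrast, computing the diameter of the perfect matching polytope is NP-hard even for bipartite graphs \cite{NS}.

Two natural strengthenings remain unproved. We do not know whether the cycles in Theorem \ref{chain} can always be chosen of length three or five. We also do not know whether $\Phi(G)=O(|E(G)|)$ for PM-compact graphs. Our exponent $c$ is surely far too large, and the algorithm is of theoretical interest only.

Section 2 collects the tools. Section 3 proves a structure theorem for PM-compact bricks, and Section 4 gives the examples. Section 5 bounds the complexity of a union of three perfect matchings in a PM-compact graph. Theorems \ref{chain} and \ref{count} are proved in Section 6.

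\section{Preliminaries}
An edge is \emph{forcing} if exactly one perfect matching contains it. A graph is \emph{factor-critical} if the deletion of any one vertex leaves a matchable graph. The graphs $G/X$ and $G/\overline X$ are the \emph{contractions} of $\partial(X)$, and $G$ is a \emph{splicing} of them. A cut is \emph{separating} if both contractions are matching covered. A brick is \emph{solid} if it has no nontrivial separating cut. We use the following known results.

\begin{Lem}[\cite{CLM}]\label{splice}
If both contractions of a cut of $G$ are matching covered, then so is $G$. If both are bricks and the cut contains three independent edges, then $G$ is a brick.
\end{Lem}

\begin{Lem}[\cite{CLM}; {\cite[Corollary 2.9]{HLX}}]\label{robust}
Every nonsolid brick $G$ has disjoint vertex sets $X'$ and $X''$ such that $G/\overline{X'}$ is a solid brick, $G/\overline{X''}$ is a brick, and $(G/X')/X''$ is a bipartite matching covered graph whose two contraction vertices lie in different color classes.
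\end{Lem}

\begin{The}[\cite{Wang13}; see also \cite{CKWL}]\label{bip}
A bipartite PM-compact matching covered graph of minimum degree at least three either has two vertices or is $K_{3,3}$.
\end{The}

\begin{The}[\cite{CKWL}]\label{solid}
The odd wheels and the Murty graph are solid PM-compact bricks. Every solid PM-compact brick has one of them as its underlying graph. In the case of the Murty graph, only $a_1a_2$ can be a multiple edge.
\end{The}

\begin{The}[\cite{ELP}]\label{rank}
The incidence vectors of the perfect matchings of a brick $G$ span a space of dimension $|E(G)|-|V(G)|+1$.
\end{The}

\begin{The}[\cite{Kotzig}]\label{kotzig}
If a nonempty connected graph has a unique perfect matching, then this matching contains a bridge.
\end{The}

\begin{The}[\cite{EKKKN}]\label{expo}
A bridgeless cubic graph on $n$ vertices has at least $2^{n/3656}$ perfect matchings.
\end{The}

A family $\mathcal F$ of sets \emph{shatters} a set $D$ if every subset of $D$ has the form $D\cap F$ with $F\in\mathcal F$.

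\begin{The}[\cite{Sauer,Shelah}]\label{sauer}
If a family of subsets of an $m$-element set shatters no set with more than $d$ elements, then it has at most $\sum_{i\leq d}\binom mi\leq(m+1)^d$ members.
\end{The}

The next two lemmas are essentially Lemmas 4.1 and 4.2 of \cite{ZLL}. We include proofs of the forms that we need.

\begin{Lem}\label{product}
Let $S_1$ and $S_2$ be disjoint vertex sets of a PM-compact graph $G$. If $G[S_1]$, $G[S_2]$ and $G-S_1-S_2$ are matchable, then $G[S_1]$ or $G[S_2]$ has a unique perfect matching.
\end{Lem}
\begin{proof}
Otherwise $G$ has two perfect matchings whose symmetric difference contains a cycle in $G[S_1]$ and a cycle in $G[S_2]$.
\end{proof}

\begin{Lem}\label{sep}
Let $C=\partial(X)$ be a separating cut of a PM-compact graph $G$.
\begin{enumerate}
\item[(i)] Both contractions of $C$ are PM-compact.
\item[(ii)] If $|C|=3$, one contraction is a brick, and no edge of $C$ is forcing in the other contraction, then that brick is $K_4$.
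\end{enumerate}
\end{Lem}
\begin{proof}
(i) Two distinct perfect matchings of $G/X$ extend to perfect matchings of $G$, since $G/\overline X$ is matching covered. The extensions differ on one cycle, and shrinking $X$ keeps their difference connected. The other contraction is symmetric.

(ii) Let $uv\in C$ with $u\in X$. By Lemma \ref{product}, applied to $X\setminus\{u\}$ and $\overline X\setminus\{v\}$, the edge $uv$ is forcing in at least one contraction. So all three edges of $C$ are forcing in the brick, which therefore has three perfect matchings. If it has $n$ vertices and $m\geq3n/2$ edges, then $m-n+1\leq3$ by Theorem \ref{rank}. Hence $n=4$ and $m=6$.
\end{proof}

\begin{Lem}\label{criterion}
Let $T$ be the vertex set of a triangle in a brick $G$ with at least six vertices. If $G-T$ is 2-connected and factor-critical, then $T$ is reducible.
\end{Lem}
\begin{proof}
Each vertex of $T$ has a neighbor outside $T$, so the underlying graph of $G/\overline T$ is $W_3$. Let $t$ be the contraction vertex of $G/T$. A vertex cut of $G/T$ of size at most two would avoid $t$, and would then be a vertex cut of $G$. So $G/T$ is 3-connected.

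If $G/T$ is not bicritical, then Tutte's theorem gives a set $S$ with $|S|\geq2$ such that $G/T-S$ has at least $|S|$ odd components. If $t\in S$, this contradicts the factor-criticality of $G-T$. If $t\notin S$, then $G-S$ also has at least $|S|$ odd components, contrary to the bicriticality of $G$.
\end{proof}

\section{A structure theorem for PM-compact bricks}
The argument starts from Lemma \ref{robust}, as do the proofs of the planar structure theorem \cite[Theorem 4.5]{ZLL} and of a splicing theorem for bricks whose removable edges are forcing \cite{XGLZ}. Without planarity we must also deal with $K_{3,3}$ and with the Murty graph. The next lemma eliminates the latter.

\begin{Lem}\label{murty}
Let $G$ be a PM-compact brick and $X\subset V(G)$. Suppose that $G/X$ is a brick and that $G_1=G/\overline X$ is the Murty graph, possibly with edges parallel to $a_1a_2$. Then $G$ has a reducible triangle.
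\end{Lem}
\begin{proof}
The graph $G_1$ without the edges joining $a_1$ and $a_2$ is $K_{3,3}$ with one vertex replaced by a triangle, and each of its edges lies in two perfect matchings. If the contraction vertex of $G_1$ is neither $a_1$ nor $a_2$, then $G/X\cong K_4$ by Lemma \ref{sep}(ii), and $\overline X$ is a reducible triangle.

So assume that the contraction vertex is $a_1$, and write $h=a_2$. The graph $K=G-X$ is a brick minus a vertex, so it is 2-connected and factor-critical. Each $b_i$ sends exactly one edge $b_ik_i$ to $K$. We first show that
\begin{equation}\label{triple}
k_1,k_2,k_3\text{ are distinct and }K-\{k_1,k_2,k_3\}\text{ is matchable.}
\end{equation}

Since $\partial(X)$ is not tight and $|X|$ is odd, some perfect matching $M$ of $G$ matches exactly three of $h,b_1,b_2,b_3$ into $K$. The vertex $h$ is one of them, because its neighbors in $X$ are $b_1,b_2,b_3$. By symmetry,
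\[
M=M_K\cup\{hz,\ b_1k_1,\ b_2k_2,\ b_3t_3,\ t_1t_2\},
\]
where $z,k_1,k_2$ are distinct and $M_K$ is a perfect matching of $K-\{z,k_1,k_2\}$. Let $N_K$ be a perfect matching of $K-k_3$. Apart from cycles, $M_K\oplus N_K$ consists of two disjoint paths joining $z,k_1,k_2,k_3$ in pairs. Here, if $k_3$ equals one of $z,k_1,k_2$, we regard it as joined to that vertex by a path of length zero.

Consider the perfect matching $N=N_K\cup\{b_3k_3,hb_1,b_2t_2,t_1t_3\}$. The edges of $M\oplus N$ outside $K$ form the walks $zhb_1k_1$ and $k_2b_2t_2t_1t_3b_3k_3$. If $z$ were paired with $k_1$, then $M\oplus N$ would contain two cycles. Interchanging the indices $1$ and $2$ shows that $z$ is not paired with $k_2$ either. Hence $z$ is paired with $k_3$, by a path $P$ avoiding $k_1$ and $k_2$. Now $M_K\oplus E(P)$ proves \eqref{triple}.

Let $T=\{t_1,t_2,t_3\}$. The graph $G-T$ contains $K$ and the paths $k_1b_1hb_2k_2$ and $hb_3k_3$, so it is 2-connected. We check that $G-T-v$ is matchable for every vertex $v$ of $G-T$. Below, $\{i,j,l\}=\{1,2,3\}$.
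\begin{itemize}
\item If $v=h$, use the three edges $b_ik_i$ and \eqref{triple}.
\item If $v=b_i$, use $hb_j$, $b_lk_l$ and a perfect matching of $K-k_l$.
\item If $v\in V(K)$, take perfect matchings $L$ of $K-\{k_1,k_2,k_3\}$ and $L'$ of $K-v$. The component of $L\oplus L'$ containing $v$ is a path, possibly of length zero, that ends at some $k_l$. Switching $L$ along it gives a perfect matching of $K-\{v,k_i,k_j\}$. Add $b_ik_i$, $b_jk_j$ and $hb_l$.
\end{itemize}
By Lemma \ref{criterion}, $T$ is reducible.
\end{proof}

\begin{The}[The structure theorem]\label{structure}
Every nonsolid PM-compact brick other than $B_{10}$ has a reducible set.
\end{The}
\begin{proof}
Let $G$ be a nonsolid PM-compact brick. Take $X'$ and $X''$ from Lemma \ref{robust}, and put $G_1=G/\overline{X'}$, $G_2=G/\overline{X''}$ and $H=(G/X')/X''$. The graph $G/X'$ is a splicing of $H$ and $G_2$, so it is matching covered. Thus $\partial(X')$ is separating, and so is $\partial(X'')$ for the same reason. Two applications of Lemma \ref{sep}(i) show that $G_1$ and $H$ are PM-compact. As $G$ is 3-edge-connected, $H$ has minimum degree at least three, and Theorem \ref{bip} applies.

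Suppose that $H\cong K_{3,3}$. Each of the three edges of $\partial(X')$ lies in two perfect matchings of $H$, and these extend to $G/X'$. Hence $G_1\cong K_4$ by Lemma \ref{sep}(ii). Likewise $G_2\cong K_4$. The contraction vertices of $H$ are adjacent, so $G\cong B_{10}$.

Otherwise $H$ has two vertices, and $G/X'=G_2$ is a brick. Apply Theorem \ref{solid} to $G_1$. If its underlying graph is an odd wheel, then $X'$ is reducible. If it is the Murty graph, Lemma \ref{murty} gives a reducible triangle.
\end{proof}

\section{Bricks without reducible triangles}
If $X$ is reducible in $G$, then $\partial(X)$ is a nontrivial separating cut, and both $G[X]$ and $G-X$ are 2-connected.

\subsection{The terminal graphs}
\begin{Pro}
The odd wheels, the Murty graph and $B_{10}$ are PM-compact bricks with no reducible set.
\end{Pro}
\begin{proof}
By Theorem \ref{solid}, only $B_{10}$ needs attention. Let $T$ and $T'$ be its triangles. It is 3-edge-colorable, so it is matching covered and its tight cuts have three edges. Its only nontrivial 3-edge cuts are $\partial(T)$ and $\partial(T')$. These are not tight, since their union is a perfect matching. So $B_{10}$ is a brick.

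Two disjoint cycles other than $T$ and $T'$ would give two disjoint cycles in $K_{3,3}$, which do not exist. Hence $B_{10}$ is PM-compact. It also follows that a reducible set or its complement would be $T$ or $T'$. But $B_{10}/T\cong B_{10}/T'$ is the Murty graph minus $a_1a_2$, which is not bicritical: delete $b_1$ and $b_2$.
\end{proof}

\subsection{Cycles are needed}
Let $F$ be a connected simple graph with vertices $t_1,\dots,t_s$, where $s\geq4$, and with minimum degree at least two. Form $G(F)$ by adding vertices $a_1,a_2,b_1,\dots,b_s$ and the edges $a_1b_i$, $a_2b_i$ and $b_it_i$ for all $i$.

\begin{Pro}\label{GF}
The graph $G(F)$ is a PM-compact brick.
\end{Pro}
\begin{proof}
Deleting $a_1$ and $a_2$ leaves a connected graph. After the deletion of any other set of at most two vertices, all surviving vertices $a_i$ and $b_j$ lie in one component. Each $t_i$ has three paths to $\{b_1,\dots,b_s\}$ that share only $t_i$. So $G(F)$ is 3-connected.

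For bicriticality, the table lists the pairs of deleted vertices, up to interchanging $a_1$ and $a_2$, with $i\neq j$. Each listed matching is completed by edges of the form $b_lt_l$.
\[
\begin{array}{l|l}
\text{deleted}&\text{edges used}\\\hline
a_1,a_2&\text{none}\\
a_1,t_i&a_2b_i\\
a_1,b_i&t_it_p,\ a_2b_p\\
t_i,t_j&a_1b_i,\ a_2b_j\\
b_i,t_j&t_it_p,\ a_1b_p,\ a_2b_j\quad(p\neq j)\\
b_i,t_i&t_pt_q,\ a_1b_p,\ a_2b_q\quad(p,q\neq i)\\
b_i,b_j&t_it_p,\ t_jt_q,\ a_1b_p,\ a_2b_q\quad(i,j,p,q\text{ distinct})
\end{array}
\]
Suitable $p,q$ exist, except in the last row when $t_i$ and $t_j$ are adjacent vertices of degree two in $F$ with a common neighbor. In that case $F-t_i-t_j$ has an edge $t_pt_q$, and we use $t_it_j$, $t_pt_q$, $a_1b_p$ and $a_2b_q$.

The perfect matchings of $G(F)$ are the sets
\[
M_{ij}=\{a_1b_i,\ a_2b_j,\ t_it_j\}\cup\{b_lt_l:l\neq i,j\},\qquad t_it_j\in E(F).
\]
Suppose that there are two disjoint $M_{ij}$-alternating cycles. Switching on either one changes the ordered pair $(i,j)$, so each cycle contains $a_1$ or $a_2$, and hence exactly one of them. Switching on either cycle therefore changes exactly one index, and so removes $t_it_j$. Thus both cycles contain $t_it_j$, a contradiction.
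\end{proof}

If $F$ is triangle-free, then so is $G(F)$. Such a brick contains no fan, so every reducible set induces a cycle of length at least five. If $F$ is a cycle of length at least four, then $G(F)-a_1$ is a subdivided wheel. Hence Theorem \ref{planar} already fails for infinitely many graphs that are one vertex away from being planar.

\subsection{Fans are needed}
For $k\geq2$, let $D_k$ consist of two disjoint paths $P=p_1\dots p_{2k}$ and $Q=q_1\dots q_{2k}$, four further vertices $w,s_1,s_2,s_3$, and the edges
\[
ws_1,\ ws_2,\ ws_3,\quad p_1s_2,\ p_{2k}s_3,\quad q_1s_1,\ q_{2k}s_3,\quad s_1p_i,\ s_2q_i\ \ (1\leq i\leq2k).
\]

\begin{Pro}
The graph $D_k$ is an extremal brick. Its only reducible sets are the fans $V(P)\cup\{s_1\}$ and $V(Q)\cup\{s_2\}$.
\end{Pro}
\begin{proof}
Let $X=V(P)\cup\{s_1\}$, and let $x$ be the contraction vertex of $D_k/X$. Contracting the triangle $xws_3$ of $D_k/X$ gives $W_{2k+1}$ with a double spoke, and the edges $xq_1$, $ws_2$, $s_3q_{2k}$ are independent. So $D_k/X$ is a brick by Lemma \ref{splice}. The graph $D_k/\overline X$ is also $W_{2k+1}$ with a double spoke, and $p_1s_2$, $s_1w$, $p_{2k}s_3$ are independent. Hence $D_k$ is a brick and $X$ is reducible. By symmetry, so is $V(Q)\cup\{s_2\}$.

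A perfect matching matches one $s_i$ to $w$. By parity, it matches the other two both into $P$ or both into $Q$. Those of the first kind correspond to the perfect matchings of $D_k-V(Q)$. This graph is $W_{2k+3}$ minus two spokes, so there are $2k+1$ of them. Thus $\Phi(D_k)=4k+2=|E(D_k)|-|V(D_k)|+1$, and $D_k$ is extremal by Theorem \ref{rank}.

Now split $V(D_k)$ into two sets that induce 2-connected graphs. Since $D_k-s_1-s_2$ is a tree, $s_1$ and $s_2$ lie in different sets. By symmetry, assume that the set $Y$ containing $s_1$ avoids $s_3$. Then $Y\setminus\{s_1\}$ is connected and contains two neighbors of $s_1$, so it induces a subpath of $P$. This subpath is all of $P$, since otherwise the next vertex of $P$ would have at most one neighbor in $\overline Y$. So $Y=X$. Finally, in $D_k-X$ the vertex $s_2$ has degree at least five and is not adjacent to $s_3$, so $\overline X$ induces neither a cycle nor a fan.
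\end{proof}

\section{Unions of three perfect matchings}
This section is independent of Sections 3 and 4. Its main point is that 3-edge-colorable PM-compact cubic graphs have bounded order.

In Subsections 5.1 and 5.2, $Q$ denotes such a graph, with $n\geq4$ vertices and a fixed 3-edge-coloring. The color classes are perfect matchings, so any two of them form a Hamilton cycle. Each of these three cycles crosses every cut at least twice. Hence $Q$ is 3-edge-connected, and in particular simple.

\subsection{A short conformal cycle}
\begin{Lem}\label{short}
The graph $Q$ has a conformal even cycle of length at most $16\sqrt n$.
\end{Lem}
\begin{proof}
Let $C$ be a shortest conformal even cycle, let $g$ be its length, and let $M_0$ be a perfect matching of $Q-V(C)$. Paint the vertices of $C$ alternately black and white.

Each vertex of $C$ is incident with one edge outside $E(C)$. So there is a color class $N$ for which the set $S$ of vertices of $C$ covered by $N\setminus E(C)$ has size at least $g/3$. The set $S$ divides $C$ into paths, which we call \emph{segments}. The interior of a segment is matched along the segment by $N$. Hence segments have odd length, and the vertices of $S$ are alternately black and white.

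The path components of $(N\setminus E(C))\oplus M_0$ that have an edge are called \emph{ears}. They are disjoint paths of odd length that join the vertices of $S$ in pairs. Their end edges lie in $N$, and their interiors avoid $C$ and are matched by $M_0$. An ear is \emph{short} if its length is less than $g/4$, and \emph{long} otherwise. The number $\ell$ of long ears is at most $4n/g$. Two ears \emph{cross} if their ends alternate around $C$.

\begin{Cla}\label{mono}
The two ends of a short ear have the same color. If two short ears cross, then all four ends have the same color.
\end{Cla}
\begin{proof}
A short ear with ends of different colors divides $C$ into two odd paths. Together with the shorter one, it forms a conformal even cycle of length less than $g$, which is impossible.

Suppose that a short ear with black ends crosses one with white ends. The four ends divide $C$ into four odd paths, two opposite ones of which have total length at most $g/2$. These two paths and the two ears again form a conformal even cycle of length less than $g$.
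\end{proof}

A \emph{rectangle} is a cycle formed by two short ears and two segments.

\begin{Cla}\label{rect}
There are at most three rectangles.
\end{Cla}
\begin{proof}
Rectangles are $N$-alternating, so any two of them meet, and then they share an ear. A segment lies in at most one rectangle, and an end of an ear lies on two segments. So each ear lies in at most two rectangles, and a given rectangle meets at most two others.
\end{proof}

Let $t$ be the number of short ears. We show that
\begin{equation}\label{ears}
2t\leq16\ell+6.
\end{equation}
Assume that $t\geq1$. Draw $C$ as a circle, and draw each short ear as a straight chord. A \emph{cluster} is a connected component of the crossing relation on these chords. By Claim \ref{mono}, all ends in a cluster have the same color.

A chord outside a cluster has the entire cluster on one side. Consequently, all chords of any other cluster have their ends between the same two consecutive ends of the given cluster. So the convex hulls of the clusters are pairwise disjoint. Deleting the hulls from the disc leaves a collection of \emph{regions}.

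Define a graph $\mathcal T$ whose nodes are the hulls and the regions. Each side of a hull gives an edge, which joins the hull to the region beyond that side. A hull consisting of a single chord counts as having two sides. Since every side separates the disc, $\mathcal T$ is a tree. It has $2t$ edges, and every hull has degree at least two. A region of degree $d$ is bounded by $d$ sides and $d$ arcs of the circle. \emph{Mark} a region if one of its arcs contains an end of a long ear. At most $2\ell$ regions are marked.

A leaf of $\mathcal T$ is a region whose single arc joins two ends in one cluster. These ends have the same color, so they are not consecutive in $S$, and the region is marked. Hence $\mathcal T$ has at most $2\ell$ leaves. It follows that the degrees of its nodes of degree at least three sum to at most $6\ell$.

We count the edges of $\mathcal T$ by summing the degrees of the regions.
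\begin{itemize}
\item Regions of degree at least three, together with regions of degree two that are adjacent to a hull of degree at least three, contribute at most $2\cdot6\ell$.
\item Marked regions of degree at most two contribute at most $4\ell$.
\item Every other region is unmarked, has degree two, and lies between two single chords. Its boundary is a rectangle, so these regions contribute at most $6$ by Claim \ref{rect}.
\end{itemize}
This proves \eqref{ears}. Therefore
\[
g/3\leq|S|=2t+2\ell\leq18\ell+6\leq72n/g+6,
\]
and so $g^2\leq216n+18g\leq234n$.
\end{proof}

\subsection{Counting perfect matchings}
\begin{Lem}\label{few}
If $Q$ has a conformal even cycle $C$ of length $g$, then
\[
\log_2\Phi(Q)\leq8+g\,(2+2.5\log_2n).
\]
\end{Lem}
\begin{proof}
Let $U=V(Q)\setminus V(C)$. By Lemma \ref{product}, $Q[U]$ has a unique perfect matching $M_0$. Call $W\subseteq U$ \emph{closed} if it is a union of edges of $M_0$, and write $d(W)=|\partial_Q(W)|$. Then $d(U)\leq g$. If $W$ is closed and nonempty, then $d(W)$ is even, so $d(W)\geq4$.

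\begin{Cla}\label{split}
Every nonempty closed set $W$ is a disjoint union $\{u,v\}\cup A\cup B$, where $A$ and $B$ are closed and $d(A),d(B)\leq d(W)$.
\end{Cla}
\begin{proof}
The graph $Q[W]$ has a unique perfect matching, so by Theorem \ref{kotzig} some $uv\in M_0$ is a bridge of one of its components. Choose closed sets $A$ and $B$ partitioning $W\setminus\{u,v\}$ so that $uv$ is the only edge between $A\cup\{u\}$ and $B\cup\{v\}$. Let $u$ have $\alpha\leq2$ neighbors in $A$, and let $v$ have $\beta\leq2$ neighbors in $B$. Then
\[
d(W)=d(A)+(4-2\alpha)+(d(B)-2\beta).
\]
The last term is zero if $B$ is empty, and is nonnegative otherwise because $d(B)\geq4$. So $d(A)\leq d(W)$. The same holds for $B$.
\end{proof}

\begin{Cla}\label{balanced}
Every set $S\subseteq U$ with $|S|\geq12$ has a partition into two sets of size at most $3|S|/4$ with at most $g$ edges between them.
\end{Cla}
\begin{proof}
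Let $W$ be a minimal closed set with $d(W)\leq g$ and $|W\cap S|>2|S|/3$; the set $U$ has both properties. Split $W$ as in Claim \ref{split}. By minimality, each of $A$ and $B$ contains at most $2|S|/3$ vertices of $S$. One of them, say $A$, contains at least $|S|/3-1\geq|S|/4$ such vertices. Take $S\cap A$ and $S\setminus A$.
\end{proof}

\begin{Cla}\label{rec}
Let $j\geq0$ be an integer. If $S\subseteq U$, $Q-S$ is matchable and $|S|<12(4/3)^j$, then $\Phi(Q[S])\leq2^{8+gj}$.
\end{Cla}
\begin{proof}
We use induction on $j$. If $|S|<12$, then $\Phi(Q[S])\leq3^5<2^8$. Otherwise $j\geq1$, and we take a partition $S=S_1\cup S_2$ from Claim \ref{balanced}. There are at most $2^g$ possibilities for the set $F$ of edges between $S_1$ and $S_2$ in a perfect matching of $Q[S]$.

Fix a set $F$ that occurs, and let $S_i'$ be the set of vertices of $S_i$ not covered by $F$. Exactly $\Phi(Q[S_1'])\,\Phi(Q[S_2'])$ perfect matchings give this $F$. One factor equals one by Lemma \ref{product}. Both graphs $Q-S_i'$ are matchable, so the other factor is at most $2^{8+g(j-1)}$ by induction.
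\end{proof}

In a perfect matching of $Q$, the edges that meet $V(C)$ can be chosen in at most $3^g$ ways. The remaining edges form a perfect matching of $Q[S]$, where $S\subseteq U$ is determined by this choice and $Q-S$ is matchable. Apply Claim \ref{rec} with $j=\lfloor\log_{4/3}n\rfloor\leq2.5\log_2n$.
\end{proof}

\begin{The}\label{cubic}
A 3-edge-colorable PM-compact cubic graph has fewer than $10^{14}$ vertices.
\end{The}
\begin{proof}
Let its order be $n\geq4$. Theorem \ref{expo} and Lemmas \ref{short} and \ref{few} give
\[
\frac1{3656}\leq\frac{8+16\sqrt n\,(2+2.5\log_2n)}{n}.
\]
For $n\geq10^{14}$ the right side is decreasing in $n$ and is less than $2\cdot10^{-4}$, whereas the left side exceeds $2.7\cdot10^{-4}$.
\end{proof}

\subsection{Branch vertices}
Given perfect matchings $M_1,M_2,M_3$ of a graph, call a vertex a \emph{branch vertex} if they cover it by three different edges.

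\begin{Lem}\label{branch}
Any three perfect matchings of a PM-compact graph $G$ have fewer than $10^{14}$ branch vertices.
\end{Lem}
\begin{proof}
Assume that there is a branch vertex, and let $H$ be the union of the three matchings. At a vertex of degree two in $H$, one edge lies in exactly one matching and the other edge lies in the remaining two.

Start at a branch vertex along its edge of $M_i$, and continue in $H$ through vertices of degree two. The edges traversed lie alternately in $M_i$ alone and in both other matchings. An edge of the second kind is not incident with a branch vertex. So we reach another branch vertex through an edge of $M_i$, after an odd number of steps. Replacing each such path by one edge of color $i$ gives a 3-edge-colored cubic graph $Q$ on the branch vertices.

Every perfect matching of $Q$ lifts to one of $G$. For each of its edges, match all vertices of the corresponding odd path. For every other edge of $Q$, match the interior of its path. Use $M_1$ on the components of $H$ that have no branch vertex. Lifting preserves the number of cycles in a symmetric difference, so $Q$ is PM-compact. Now apply Theorem \ref{cubic}.
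\end{proof}

\section{Proofs of Theorems \ref{chain} and \ref{count}}
\begin{proof}[Proof of Theorem \ref{chain}]
We use induction on $|V(G)|$. If $G$ is solid or $G\cong B_{10}$, take $r=0$, using Theorem \ref{solid}. Otherwise $G$ has a reducible set $X_0$ by Theorem \ref{structure}. The cut $\partial(X_0)$ is separating, so the smaller brick $G/X_0$ is PM-compact by Lemma \ref{sep}(i). Append its sequence to $G$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{count}]
Let $G$ be PM-compact, and suppose that its perfect matchings shatter a set $D$ of $d\geq2$ edges. Choose perfect matchings $M_1\supseteq D$ and $M_2$ with $M_2\cap D=\emptyset$. Then $Z=M_1\oplus M_2$ is a single cycle containing $D$. List $D$ as $e_1,\dots,e_d$ in the order of $Z$, and choose a perfect matching $M_3$ with
\[
M_3\cap D=\{e_i:i\text{ is odd}\}.
\]
For $1\leq i<d$, let $P_i$ be the subpath of $Z$ that lies between $e_i$ and $e_{i+1}$, including one end of each. These paths are pairwise vertex-disjoint. They have odd length, since their end edges belong to $M_2$.

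We claim that each $P_i$ contains a branch vertex of $M_1,M_2,M_3$. Suppose not. Then $M_3$ covers every vertex of $P_i$ by an edge of $Z$. Exactly one of $e_i,e_{i+1}$ lies in $M_3$. Write $P_i=v_0v_1\dots v_{2j+1}$, where $v_0$ is covered by that edge. Then $M_3$ contains $v_1v_2,v_3v_4,\dots,v_{2j-1}v_{2j}$ in turn. So it must cover $v_{2j+1}$ by the other one of $e_i,e_{i+1}$, a contradiction.

Thus there are at least $d-1$ branch vertices, and $d\leq c$ by Lemma \ref{branch}. Theorem \ref{sauer} now gives $\Phi(G)\leq(|E(G)|+1)^c$.

For the algorithm, let $G$ be any matchable graph with $m$ edges. Its perfect matchings can be listed with polynomial delay: branch on the inclusion of each edge in turn, and use Edmonds' algorithm \cite{Edmonds} to discard branches that contain no perfect matching. If the list grows beyond $(m+1)^c$ entries, stop and report that $G$ is not PM-compact. Otherwise, check for each pair in the list whether the symmetric difference is one cycle. This decides PM-compactness in polynomial time.

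If $G$ is not PM-compact, delete edges one at a time for as long as the graph stays matchable and not PM-compact. This needs polynomially many tests. The resulting spanning subgraph is the union of two perfect matchings that differ on at least two cycles. Any two of its cycles are the required pair.
\end{proof}

Comparing Theorems \ref{count} and \ref{expo} removes the colorability hypothesis from the finiteness statement of Theorem \ref{cubic}. Earlier work had determined the cubic examples that are extremal \cite{CLM} or claw-free \cite{Wang14}.

\begin{Cor}
There are only finitely many connected bridgeless cubic PM-compact graphs.
\end{Cor}
\begin{proof}
The order $n$ of such a graph satisfies $2^{n/3656}\leq(3n/2+1)^c$.
\end{proof}

Finally, the brick $G(K_s)$ of Proposition \ref{GF} has $s(s-1)$ perfect matchings and $\binom s2+3s$ edges. So if the bound in Theorem \ref{count} can be made linear, its coefficient must be at least two.

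\end{document}
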